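\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Entropy for the Schr\"odinger equation]{Entropy for the Schr\"odinger equation on hyperbolic manifolds, via the three lines theorem}
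\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Anantharaman--Rivi\`ere entropy bound for semiclassical measures of the Schr\"odinger equation on a compact hyperbolic manifold. It combines the three lines theorem with one WKB construction on hyperbolic space, and uses no quantum partitions, entropic uncertainty principle or Ehrenfest time. We also reprove their large deviations theorem without trace asymptotics.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq2$. We write $U^t=e^{\imath t\Delta/2}$ for its Schr\"odinger group, and $g^t$ for the Hamiltonian flow of $\|\xi\|^2/2$ on $T^*M$. The distribution in phase space of a solution $U^tu_\hbar$, averaged in time, is described by
$$\mu_\hbar(a\otimes\theta)=\int_\R\theta(t)\langle\Op_\hbar(a)U^tu_\hbar,U^tu_\hbar\rangle\,dt,\qquad a\in C_c^\infty(T^*M),\quad\theta\in L^1(\R).$$
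Scalar products are linear in the first variable. If $(u_\hbar)$ is bounded in $L^2(M)$, then along a subsequence $\hbar\to0$ these quantities converge to $\int\theta(t)\mu(t)(a)\,dt$, where $\mu(t)$ is a positive $(g^s)$-invariant measure for almost every $t$ (Maci\`a \cite{Ma}).

For eigenfunctions on negatively curved manifolds, lower bounds on the entropy of such limits are due to Anantharaman \cite{A} and to Anantharaman and Nonnenmacher \cite{AN}. Anantharaman and Rivi\`ere \cite{AR} extended the bound of \cite{AN}, in constant curvature, to all solutions of the time-dependent equation. Their application to controllability rests on that extension. They also proved a large deviations form of quantum ergodicity. Our main purpose is to \emph{prove their entropy theorem by a direct argument}. We add an independent short proof of their large deviations theorem.

\section{Statement of the results}

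\subsection{Entropy of semiclassical measures}
Let $0\leq E_1<E_2$, and assume that
\begin{equation}\label{e:loc}
\|u_\hbar\|\to1,\qquad\|u_\hbar-\one_{[E_1,E_2]}(-\hbar^2\Delta)u_\hbar\|\to0.
\end{equation}
Each limit then disintegrates as $\mu(t)=\int\mu_{t,E}\,\nu(dE)$. Here $\mu_{t,E}$ is an invariant probability measure on $\{\|\xi\|^2=E\}$, and $\nu$ is the limit of the spectral measures of $u_\hbar$ for $-\hbar^2\Delta$.

\begin{theo}[\cite{AR}]\label{t:entropy}
Suppose that $M$ has constant curvature $-1$ and that \eqref{e:loc} holds. Then every limit $\mu$ satisfies, for $\mathrm{Leb}\otimes\nu$-almost every $(t,E)$,
$$h_{KS}(\mu_{t,E},(g^s))\geq\frac{d-1}{2}\sqrt E.$$
\end{theo}

\subsubsection{Comments}
The proof in \cite{AR} follows \cite{AN}. It refines a quantum partition of unity, applies the entropic uncertainty principle \cite{MU}, and returns to fixed times by an approximate subadditivity of quantum entropies. Subadditivity is available only up to the Ehrenfest time. For this reason the proof needs a dispersion estimate for long products of operators with the precise prefactor $\hbar^{-(d-1)/2}$. That estimate is imported from \cite{A2}; see also \cite{AS}.

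We work instead with the weighted propagator $\exp t(\imath\hbar\Delta/2+zA)$, where $A$ quantizes a test function and $z$ is complex. It is unitary for $\Re z=0$, and its derivative at $z=0$ computes the time average of $A$. For $\Re z=1$ it decays under a condition on the topological pressure. The three lines theorem turns this decay into an upper bound on the average of $A$, which is the dual form of the entropy bound. The time may be any large multiple of $|\log\hbar|$, so the loss of a fixed power of $\hbar$ is harmless. A crude decay estimate therefore suffices, and we prove it in full.

The ingredients have the following precedents. Decay of a damped propagator under a pressure condition was proved by Schenck \cite{Sc}, building on \cite{A,AN,NZ}. Proposition~\ref{p:decay} is a variant of his estimate for complex weights depending on $\xi$. Horospherical waves were used for dispersion estimates in \cite{AS}, and parametrices on the universal cover for logarithmic times go back to B\'erard \cite{Be}. Differentiating an interpolation inequality at an endpoint is Hirschman's idea \cite{Hi}, which also underlies \cite{MU}. Lemma~\ref{l:three} is a continuous-time relative of the multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel \cite{SBT}. To our knowledge, its use to pass from damped propagators to entropy is new.

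\subsection{Semiclassical large deviations}
Fix $\alpha>0$ and closed intervals $I=I(\hbar)$, of length $|I|\geq2\alpha\hbar$, whose endpoints tend to $1$. Put $\Pi_I=\one_I(-\hbar^2\Delta)$ and $N(I)=\Tr\Pi_I$. Weyl's law in $I$ is assumed in \cite{AR}. We need only its consequence $N(I)\geq C^{-1}\hbar^{-d}|I|$.

\begin{defi}[\cite{AR}]
A \emph{generalized orthonormal family} consists of random vectors $u_\hbar(\omega)\in L^2(M)$, on probability spaces $(\Omega_\hbar,\mathbb P_\hbar)$, such that:
\begin{itemize}
\item $\|u_\hbar(\omega)\|\to1$ and $\|(1-\Pi_I)u_\hbar(\omega)\|\to0$, uniformly in $\omega$;
\item $\int\langle Bu_\hbar(\omega),u_\hbar(\omega)\rangle\,d\mathbb P_\hbar=\Tr(B\Pi_I)/N(I)$ for all bounded operators $B$.
\end{itemize}
\end{defi}

Let $\mu_{\hbar,\omega}$ be the distribution attached to $u_\hbar(\omega)$, and let $L$ be the Liouville probability measure on $S^*M$. The quantities $P$, $\varphi^u$ and $\chi_{\max}$ are recalled in section~\ref{s:dyn}.

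\begin{theo}[\cite{AR}]\label{t:dev}
Suppose that the geodesic flow on $S^*M$ is Anosov. Let $a\in C_c^\infty(T^*M,\R)$ satisfy $L(a)=0$, and let $\theta\geq0$ have integral $1$. For any generalized orthonormal family and any $\delta>0$,
$$\limsup_{\hbar\to0}\frac{\log\mathbb P_\hbar\{\mu_{\hbar,\omega}(a\otimes\theta)\geq\delta\}}{|\log\hbar|}\leq\frac{1}{\chi_{\max}}\inf_{s\in\R}\{-s\delta+P(sa+\varphi^u)\}.$$
\end{theo}

For this theorem we keep from \cite{AR} the use of Egorov's theorem and of Kifer's estimate. We replace the quantization of exponential symbols, and the trace expansion to all orders, by Markov's inequality and an elementary bound on wave packets.

\subsection*{Organization of the paper}
Section~\ref{s:dyn} lists the classical facts that we quote. Theorem~\ref{t:entropy} is proved in section~\ref{s:entropy}, and Theorem~\ref{t:dev} in section~\ref{s:dev}. The appendix is used only in section~\ref{s:dev}.

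\section{Dynamical systems background}\label{s:dyn}

\subsection{Topological pressure}
Let $F\in C(S^*M,\R)$. Given $r_0>0$, call a set $S\subset S^*M$ \emph{$\ell$-separated} if the geodesics issued from any two distinct elements of $S$ are at distance at least $r_0$ in $M$ at some time in $[0,\ell]$. Set
$$Z(F,\ell)=\sup_{S\ \ell\text{-separated}}\ \sum_{\rho\in S}\exp\int_0^\ell F(g^s\rho)\,ds.$$
The variational principle \cite{BoRu,Wa} gives, for every $r_0$,
\begin{equation}\label{e:var}
\limsup_{\ell\to\infty}\frac1\ell\log Z(F,\ell)\leq P(F):=\sup_m\{h_{KS}(m)+m(F)\},
\end{equation}
where $m$ ranges over the flow-invariant probability measures on $S^*M$.

\subsection{Kolmogorov--Sinai entropy}
Every such measure satisfies
\begin{equation}\label{e:dual}
h_{KS}(m)=\inf_{F\in C(S^*M,\R)}\{P(F)-m(F)\}.
\end{equation}
Indeed, entropy is finite and upper semicontinuous for the $C^\infty$ map $g^1$ \cite{Ne}. By \cite[Theorem 9.12]{Wa}, the formula therefore holds with the pressure of the map $g^1$ in place of $P$. That pressure is a supremum over more measures, so it is at least $P(F)$. This gives ``$\geq$'', and ``$\leq$'' follows from the definition of $P$.

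\subsection{Kifer's estimate}
This paragraph is needed only for Theorem~\ref{t:dev}. For an Anosov geodesic flow with unstable bundle $E^u$, put
$$\varphi^u=-\tfrac{d}{dt}\big|_{t=0}\log\det(dg^t|_{E^u}),\qquad\chi_{\max}=\lim_{t\to\infty}\tfrac1t\log\sup_{S^*M}\|dg^t\|.$$
Then $P(\varphi^u)=h_{KS}(L)+L(\varphi^u)=0$ \cite{BoRu}. Moreover, for continuous $F$ \cite{Ki},
\begin{equation}\label{e:kifer}
\lim_{\ell\to\infty}\frac1\ell\log\int_{S^*M}\exp\Big(\int_0^\ell F\circ g^s\,ds\Big)dL=P(F+\varphi^u).
\end{equation}

\section{Proof of Theorem~\ref{t:entropy}}\label{s:entropy}

Write $\sigma=(d-1)/2$. In view of \eqref{e:dual}, our task is to show that a function with $P(F)<\sigma$ has nonpositive mean for the limit measures.

\subsection{The three lines argument}

\begin{lemm}\label{l:three}
Let $Q$ and $A$ be self-adjoint operators on a finite-dimensional Hilbert space, and let $W_t(z)=e^{t(\imath Q+zA)}$. Let $T,\eps>0$. Suppose that a vector $v$ satisfies $\|W_T(z)v\|\leq\|v\|$ whenever $\Re z=1$ and $\eps(\Im z)^2\leq\|A\|$. Then
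$$\frac1T\int_0^T\langle Ae^{\imath tQ}v,e^{\imath tQ}v\rangle\,dt\leq\eps\|v\|^2.$$
\end{lemm}

\begin{proof}
We may take $\|v\|=1$. Differentiating squared norms in $t$ gives $\|W_t(z)\|\leq e^{t|\Re z|\|A\|}$ for $t\geq0$. Hence the entire function
$$G(z)=e^{\eps T(z^2-z)}\langle W_T(z)v,W_T(0)v\rangle$$
is bounded on the strip $0\leq\Re z\leq1$. On both boundary lines, the exponential factor has modulus $e^{-\eps T(\Im z)^2}$. Thus $|G|\leq1$ on $\Re z=0$. The same is true on $\Re z=1$: use the hypothesis if $\eps(\Im z)^2\leq\|A\|$, and the bound $\|W_T(z)\|\leq e^{T\|A\|}$ otherwise.

By the three lines theorem, $|G|\leq1=G(0)$ on $[0,1]$. Therefore $\Re G'(0)\leq0$. Duhamel's formula gives
\[G'(0)=-\eps T+\int_0^T\langle Ae^{\imath tQ}v,e^{\imath tQ}v\rangle\,dt.\qedhere\]
\end{proof}

\subsection{The weighted propagator}\label{s:weighted}
Fix $F\in C(S^*M,\R)$ with $P(F)<\sigma$, and fix $0<k_1<k_2$. Let $f\in C^\infty(T^*M,\R)$ be polynomial in $\xi$, with
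\begin{equation}\label{e:fF}
f(x,k\xi)\leq kF(x,\xi)\qquad\text{for }(x,\xi)\in S^*M,\ k\in[k_1,k_2].
\end{equation}
By a partition of unity, $f$ is a polynomial in real functions on $M$ and in functions $\xi(V)$, where $V$ is a real vector field. Replace each $\xi(V)$ by $-\imath\hbar V$, in any order, and take the symmetric part. This gives a symmetric semiclassical \emph{differential} operator $A$ with principal symbol $f$.

Let $\Pi=\one_{[0,k_2^2+2]}(-\hbar^2\Delta)$. By elliptic regularity, $\|\Pi A\|=\|A\Pi\|\leq C_0$ uniformly in $\hbar\leq1$. We set
$$\cL=\frac{\imath\hbar}{2}\Delta+zA,\qquad W_t(z)=e^{t\Pi\cL\Pi}\quad\text{on the range of }\Pi.$$
Let $\cH$ be the span of the eigenfunctions of $-\Delta$ with eigenvalue $\lambda^2+\sigma^2$, where $\hbar\lambda\in[k_1,k_2]$. For small $\hbar$ it lies in the range of $\Pi$, and $\dim\cH=\cO(\hbar^{-d})$ by Weyl's law.

Take $r_0$ to be half the injectivity radius of $M$. By \eqref{e:var}, there are $\kappa,C>0$ such that
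\begin{equation}\label{e:gap}
Z(F,\ell)\leq Ce^{(\sigma-\kappa)\ell}\qquad(\ell\geq0).
\end{equation}
We choose the time
$$T=\frac{2d+1}{\kappa k_1}\,|\log\hbar|.$$

\begin{prop}\label{p:decay}
Let $Y>0$. For $\hbar$ small enough, $\|W_T(z)v\|\leq\|v\|$ for all $v\in\cH$ and all $z$ with $\Re z=1$, $|\Im z|\leq Y$.
\end{prop}

The next two paragraphs prove this. We first write eigenfunctions as averages of truncated horospherical waves, and then propagate one such wave.

\subsection{Horospherical waves}
We realize $\HH^d$ as $\R\times\R^{d-1}$, with coordinates $(r,y)$, metric $dr^2+e^{2r}|dy|^2$ and origin $o=(0,0)$. The lines $s\mapsto(r+s,y)$ are unit speed geodesics. The fields $D_0=\partial_r$ and $D_j=e^{-r}\partial_{y_j}$, $1\leq j\leq d-1$, form an orthonormal frame, and $\Delta=\sum_{j\geq0}D_j^2+2\sigma D_0$. For $e_\lambda=e^{(\imath\lambda-\sigma)r}$ one finds
\begin{equation}\label{e:conj}
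e_\lambda^{-1}(\Delta+\lambda^2+\sigma^2)\,e_\lambda=2\imath\lambda D_0+\sum_{j\geq0}D_j^2
\end{equation}
as operators. Let $B$ be the closed ball of center $o$ and radius $r_0$. Fix a smooth function $0\leq\chi\leq1$, radial about $o$, supported in $B$ and equal to $1$ near $o$.

For a Riemannian covering $p:\HH^d\to M$ and $w\in C_c^\infty(\HH^d)$, put $p_*w(x)=\sum_{p(q)=x}w(q)$. The map $p_*$ intertwines each differential operator on $M$ with its lift, which we denote by the same letter. The coverings with a given value of $p(o)$ form an orbit of the rotation group $O(d)$ fixing $o$. We integrate over all coverings with the measure $dp$ given by the volume of $M$ in $p(o)$ and the Haar probability on each orbit.

\begin{lemm}\label{l:super}
If $-\Delta\psi=(\lambda^2+\sigma^2)\psi$ on $M$ and $\lambda\geq1$, then
$$\int\psi(p(o))\,p_*(\chi e_\lambda)\,dp=m_\lambda\psi,\qquad\text{where }m_\lambda\geq C^{-1}\lambda^{-d}.$$
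\end{lemm}

\begin{proof}
This is the classical mean value argument \cite{He}. Let $\phi_\lambda$ be the average of $e_\lambda$ under $O(d)$. It is the unique smooth radial solution of $(\Delta+\lambda^2+\sigma^2)\phi=0$ with $\phi(o)=1$. In particular it is real. We view $\chi$ and $\phi_\lambda$ also as functions of the distance to $o$.

Averaging over $O(d)$ replaces $\chi e_\lambda$ by $\chi\phi_\lambda$. Unfolding the remaining integral over $M$, the left side at $x$ becomes
$$\int_{\HH^d}(\chi\phi_\lambda)(d(q,\tilde x))\,\tilde\psi(q)\,dq,$$
where tildes denote lifts. By the uniqueness just stated, the mean of $\tilde\psi$ on the sphere of center $\tilde x$ and radius $s$ is $\phi_\lambda(s)\psi(x)$. So the formula holds with $m_\lambda=\int_{\HH^d}\chi\phi_\lambda^2$. On a ball of radius $c/\lambda$ about $o$ we have $\chi=1$ and $|e_\lambda-1|\leq\frac12$, hence $\phi_\lambda\geq\frac12$. This gives the lower bound.
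\end{proof}

\subsection{Propagation of one wave}

\begin{lemm}\label{l:wave}
We have $\|W_T(z)\Pi\,p_*(\chi e_\lambda)\|=\cO(\hbar^{2d})$, uniformly in $p$, in $k=\hbar\lambda\in[k_1,k_2]$, and in $z$ with $\Re z=1$, $|\Im z|\leq Y$.
\end{lemm}

\begin{proof}
\emph{Step 1: amplitudes.} Consider smooth functions $b(t,r,y)$, $t\geq0$, which may depend on $\hbar\leq1$, $p$, $k$ and $z$. Call $b$ \emph{tame} if, for every product $D$ of the $D_j$ (possibly empty), there is $C$ independent of these parameters with $\sup_{\HH^d}|Db(t)|\leq C(1+t)^C$. A \emph{tame operator} is a polynomial in the $D_j$ with tame coefficients.

The lift by $p$ of a fixed function on $M$ is tame. So are the components, in the frame $(D_j)$, of the lift of a fixed vector field. Indeed, the brackets $[D_i,D_j]$, and hence the $\nabla_{D_i}D_j$, have constant components. Thus $D$-derivatives are bounded by covariant derivatives, which are bounded on $M$.

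The flow contracts derivatives: for $j\geq1$,
$$D_j\big[b(r-\tau,y)\big]=e^{-\tau}(D_jb)(r-\tau,y),$$
and $D_0$ commutes with this translation. It follows that $b_0(t,r,y)=\chi(r-kt,y)$ is tame, and that
$$(\cI b)(t,r,y)=\int_0^tb(s,r-k(t-s),y)\,ds$$
is tame whenever $b$ is. Note that $(\partial_t+kD_0)\cI b=b$ and $\cI b|_{t=0}=0$.

\emph{Step 2: an approximate solution.} For a lifted vector field $V$,
$$e_\lambda^{-1}(-\imath\hbar V)e_\lambda=k\,dr(V)-\imath\hbar\big(V-\sigma\,dr(V)\big).$$
Hence $e_\lambda^{-1}Ae_\lambda$ equals $f_k$ plus $\hbar$ times a tame operator, where $f_k$ is the tame function obtained by evaluating the lift of $f$ on the covector $k\,dr$. Put
$$E=k^2+\hbar^2\sigma^2,\qquad\Phi=\cI f_k,\qquad\Psi=e^{-\imath tE/(2\hbar)}\,e^{z\Phi}\,e_\lambda.$$
Conjugation by $e^{z\Phi}$ replaces $D_j$ by $D_j+zD_j\Phi$, so it preserves tame operators. Using \eqref{e:conj} and $(\partial_t+kD_0)\Phi=f_k$, we obtain tame operators $R$ and $R'$ such that
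\begin{equation}\label{e:RR}
\Psi^{-1}(\partial_t-\cL)\Psi=\partial_t+kD_0-\hbar R,\qquad\Psi^{-1}(-\hbar^2\Delta-E)\Psi=\hbar R'.
\end{equation}
Fix an integer $N$, to be chosen below, and define
$$b_{n+1}=\cI Rb_n,\qquad b=\sum_{n<N}\hbar^nb_n,\qquad u(t)=p_*(\Psi b).$$
Each $b_n$ is tame, and is supported at time $t$ in $B_t=\{(r+kt,y):(r,y)\in B\}$. We have $u(0)=p_*(\chi e_\lambda)$, and \eqref{e:RR} gives
\begin{equation}\label{e:errors}
(\partial_t-\cL)u=-\hbar^Np_*(\Psi Rb_{N-1}),\qquad(-\hbar^2\Delta-E)^Nu=\hbar^Np_*\big(\Psi(R')^Nb\big).
\end{equation}

\emph{Step 3: summing over the sheets.} We claim that every tame $c$ supported in $B_t$ at time $t$ satisfies
\begin{equation}\label{e:sheets}
\sup_M|p_*(\Psi c)|\leq C(1+t)^Ce^{-\kappa kt}.
\end{equation}
Fix $x\in M$ and put $\ell=kt$. Let $S$ be the set of $q=(r,y)\in B$ such that $p(r+\ell,y)=x$. For $q\in S$, let $\rho_q\in S^*M$ be the image under $p$ of the covector $dr$ at $q$. By \eqref{e:fF},
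$$\Phi(t,r+\ell,y)=\int_0^tf_k(r+ks,y)\,ds\leq\int_0^\ell F(g^s\rho_q)\,ds.$$
Since $\Re z=1$, this yields $|\Psi(t,r+\ell,y)|\leq Ce^{-\sigma\ell}\exp\int_0^\ell F(g^s\rho_q)\,ds$. So \eqref{e:sheets} will follow from \eqref{e:gap} once we know that the $\rho_q$, $q\in S$, are $\ell$-separated.

Suppose that the geodesics issued from $\rho_q$ and $\rho_{q'}$ stay at distance less than $r_0$ on $[0,\ell]$, where $q=(r,y)$ and $q'=(r',y')$. Let $\gamma$ be the deck transformation sending $(r'+\ell,y')$ to $(r+\ell,y)$. The distance from $(r+s,y)$ to $\gamma(r'+s,y')$ vanishes at $s=\ell$. It never equals $r_0$ on $[0,\ell]$, because $p$ preserves distances equal to $r_0$. By continuity $d(q,\gamma q')<r_0$, and so $d(q',\gamma q')<3r_0$. A nontrivial deck transformation moves every point by at least $4r_0$. Hence $\gamma$ is the identity and $q=q'$, which proves the claim.

\emph{Step 4: the error.} The right side of \eqref{e:sheets} is bounded for $t\geq0$. So both expressions in \eqref{e:errors} are $\cO(\hbar^N)$ in $L^2(M)$, uniformly in $t$. For small $\hbar$ we have $E\leq k_2^2+1$, and the second bound gives $\|(1-\Pi)u\|=\cO(\hbar^N)$. Consequently
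$$(\partial_t-\Pi\cL\Pi)\Pi u=\Pi(\partial_t-\cL)u+z\Pi A(1-\Pi)u=\cO(\hbar^N).$$
Now use Duhamel's formula, the bound $\|W_t(z)\|\leq e^{C_0t}$, and \eqref{e:sheets} with $c=b$:
$$\|W_T(z)\Pi u(0)\|\leq\|u(T)\|+CTe^{C_0T}\hbar^N\leq C(1+T)^C\hbar^{2d+1}+CTe^{C_0T}\hbar^N.$$
Since $T$ is a fixed multiple of $|\log\hbar|$, this is $\cO(\hbar^{2d})$ if $N$ is chosen large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:decay}]
Let $\psi\in\cH$ be a normalized eigenfunction. Apply $W_T(z)\Pi$ to the formula of Lemma~\ref{l:super}. Since $\|\psi\|_{L^1}\leq C$, Lemma~\ref{l:wave} gives $\|W_T(z)\psi\|\leq C\hbar^{d}$. Expanding $v\in\cH$ in an orthonormal eigenbasis, we get
\[\|W_T(z)v\|\leq C\hbar^{d}(\dim\cH)^{1/2}\|v\|\leq C\hbar^{d/2}\|v\|.\qedhere\]
\end{proof}

\subsection{The conclusion}
Let $F$ be continuous with $P(F)<\sigma$, and put $\hat F(x,\xi)=\|\xi\|F(x,\xi/\|\xi\|)$. Fix $\eps>0$, a function $\theta\geq0$ of integral $1$, and $\zeta\in C_c^\infty((0,\infty))$ with values in $[0,1]$. Choose $k_1,k_2$ so that $\zeta$ is supported in $(k_1^2,k_2^2)$. By the Stone--Weierstrass theorem there is a smooth $f$, polynomial in $\xi$, with $\hat F-\eps\leq f\leq\hat F$ on $\{k_1\leq\|\xi\|\leq k_2\}$. We are then in the setting of \S\ref{s:weighted}.

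Put $v=\zeta(-\hbar^2\Delta)u_\hbar$. For small $\hbar$, all the vectors $U^sv$ lie in $\cH$. Apply Lemma~\ref{l:three} to them, on the range of $\Pi$, with the operators $\hbar\Delta/2$ and $\Pi A\Pi$. Its hypothesis is Proposition~\ref{p:decay} with $Y>\sqrt{C_0/\eps}$. We obtain
$$\frac1T\int_0^T\langle AU^{s+t\hbar}v,U^{s+t\hbar}v\rangle\,dt\leq\eps\|v\|^2\qquad\text{for all }s\in\R.$$
Integrate against $\theta(s)\,ds$. Since $\hbar T\to0$ and translations are continuous in $L^1(\R)$,
$$\int\theta(s)\langle AU^sv,U^sv\rangle\,ds\leq\eps+o(1).$$
By the functional calculus \cite[Chapter 14]{Zw}, $\zeta(-\hbar^2\Delta)A\zeta(-\hbar^2\Delta)=\Op_\hbar(\zeta(\|\xi\|^2)^2f)+\cO(\hbar)$ in operator norm. We let $\hbar\to0$, use $\hat F\leq f+\eps$, and then let $\eps\to0$. This gives
$$\iint\theta(t)\,\zeta(E)^2\sqrt E\;m_{t,E}(F)\,\nu(dE)\,dt\leq0,$$
where, for $E>0$, $m_{t,E}$ is the image of $\mu_{t,E}$ on $S^*M$ under $\xi\mapsto\xi/\sqrt E$. As $\theta$ and $\zeta$ are arbitrary, $m_{t,E}(F)\leq0$ for almost every $(t,E)$ with $E>0$.

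The set $\{F:P(F)<\sigma\}$ has a countable dense subset for the uniform norm. So, outside one null set of $(t,E)$, the inequality holds for all these $F$ at once. For an arbitrary continuous $F$, apply it to $F-P(F)+\sigma-\eps$, whose pressure is $\sigma-\eps$. Letting $\eps\to0$, we get
$$P(F)-m_{t,E}(F)\geq\sigma.$$
By \eqref{e:dual}, $h_{KS}(m_{t,E})\geq\sigma$. The flow has speed $\sqrt E$ on $\{\|\xi\|^2=E\}$, so
$$h_{KS}(\mu_{t,E})=\sqrt E\,h_{KS}(m_{t,E})\geq\frac{d-1}{2}\sqrt E.$$
For $E=0$ the bound is trivial. This proves Theorem~\ref{t:entropy}.\qed

\begin{rema}
Constant curvature enters only through Proposition~\ref{p:decay}. On an Anosov manifold, the same proposition under the hypothesis $P(F+\varphi^u/2)<0$ would give $h_{KS}(m_{t,E})\geq-\frac12m_{t,E}(\varphi^u)$, the bound conjectured for eigenfunctions in \cite{AN}. We do not prove that version here.
\end{rema}

\section{Proof of Theorem~\ref{t:dev}}\label{s:dev}

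We use the positive quantization $\Op^+_\hbar$ and the wave packets $e_{l,\rho}$ of the appendix. For $\cB\subset T^*M$, write $\cB_k=\{(x,\xi)\in S^*M:(x,k\xi)\in\cB\}$.

\subsection{A trace bound}

\begin{lemm}\label{l:trace}
Let $E\in[\frac12,2]$ and $\Pi_E=\one_{[E,E+\hbar]}(-\hbar^2\Delta)$. For every Borel set $\cB\subset\{\frac12\leq\|\xi\|\leq2\}$,
$$\Tr\big(\Pi_E\Op_\hbar^+(\one_\cB)\big)\leq C\hbar^{1-d}\sup_kL(\cB_k).$$
\end{lemm}

\begin{proof}
We first show that, for fixed $R$, any $x\in M$ and any unit vector $w$ in the range of $\Pi_E$,
\begin{equation}\label{e:ball}
\int_{B(x,R\sqrt\hbar)}|w|^2\leq C\sqrt\hbar.
\end{equation}
This bound is known \cite[\S4]{So}; here is a proof by the Rellich--Morawetz identity. We may assume that $w$ is real. Let $\phi$ be the product of $(\hbar+d(x,\cdot)^2)^{1/2}$ with a cutoff, independent of $\hbar$, equal to $1$ near $x$. Its derivatives of order $n\geq1$ are $\cO(\hbar^{(1-n)/2})$. Its Hessian is at least $-C$ everywhere, and at least $C^{-1}\hbar^{-1/2}$ on $B'=B(x,2R\sqrt\hbar)$. Integration by parts gives
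$$2\int\nabla^2\phi(\nabla w,\nabla w)=\frac12\int w^2\Delta^2\phi-\int(\Delta w+E\hbar^{-2}w)(2\nabla\phi\cdot\nabla w+w\Delta\phi).$$
Both $\nabla w$ and $\Delta w+E\hbar^{-2}w$ are $\cO(\hbar^{-1})$ in $L^2$. So the right side is $\cO(\hbar^{-2})$, and $\hbar^2\int_{B'}|\nabla w|^2\leq C\sqrt\hbar$. Now take $0\leq\zeta\leq1$ supported in $B'$, equal to $1$ on $B(x,R\sqrt\hbar)$, with $|\nabla\zeta|\leq C\hbar^{-1/2}$. Then
$$E\int\zeta w^2=\hbar^2\int\nabla w\cdot\nabla(\zeta w)+\cO(\hbar)=\cO(\sqrt\hbar),$$
which proves \eqref{e:ball}.

Let $\rho=(x,\xi)\in\cB$. The functions $e=e_{l,\rho}$ and $e'=\hbar^{-1/2}(-\hbar^2\Delta-\|\xi\|_x^2)e$ are uniformly bounded in $L^2$, and are supported in a ball of radius $\cO(\sqrt\hbar)$. By the dual form of \eqref{e:ball}, $\|\Pi_Ee\|^2+\|\Pi_Ee'\|^2\leq C\sqrt\hbar$. Moreover
$$\hbar^{-1/2}\big|E-\|\xi\|_x^2\big|\,\|\Pi_Ee\|\leq\|\Pi_Ee'\|+\sqrt\hbar\,\|\Pi_Ee\|.$$
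Combining these bounds and using polar coordinates in the fibers, we find that the trace equals
\[\sum_l\int_{\cB\cap T^*V_l}\|\Pi_Ee_{l,\rho}\|^2\frac{d\rho}{(2\pi\hbar)^d}\leq\frac{C}{\hbar^d}\int_{1/2}^2\frac{\sqrt\hbar\,L(\cB_k)\,dk}{1+(E-k^2)^2/\hbar}\leq C\hbar^{1-d}\sup_kL(\cB_k).\qedhere\]
\end{proof}

\subsection{A large deviations bound}
Fix $s\geq0$, $0<\eps<\delta$, $0<\eta<\frac12$ and $c>0$ with $c(1+\eta)\chi_{\max}<\frac12$. Put $T=c|\log\hbar|$.

A test function vanishing on $S^*M$ is divisible by $\|\xi\|^2-1$, so its quantization is $o(1)$ on the range of $\Pi_I$. At the cost of a uniform error $o(1)$ in $\mu_{\hbar,\omega}$, we may therefore assume that $a(x,k\xi)=\zeta(k)a(x,\xi)$ for $(x,\xi)\in S^*M$. Here $0\leq\zeta\leq1$ is supported in $[1-\eta,1+\eta]$, and $\zeta(1)=1$. Set
$$a_T=\frac1{2T}\int_{-T}^Ta\circ g^t\,dt,\qquad\cB=\{a_T\geq\delta-\eps\},$$
so that $a_T\leq\delta-\eps+\|a\|_\infty\one_\cB$. We use Egorov's theorem \eqref{e:egorov}, the continuity of translations in $L^1(\R)$, and the positivity of $\Op^+_\hbar$. Writing $u=u_\hbar(\omega)$, we get, uniformly in $\omega$,
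$$\mu_{\hbar,\omega}(a\otimes\theta)=\int\theta(t)\langle\Op_\hbar^+(a_T)U^tu,U^tu\rangle\,dt+o(1)\leq\delta-\eps+\|a\|_\infty X(\omega)+o(1),$$
where $X=\int\theta(t)\langle\Op_\hbar^+(\one_\cB)U^tu,U^tu\rangle\,dt\geq0$. Since $U^t$ commutes with $\Pi_I$, the mean of $X$ is $\Tr(\Pi_I\Op_\hbar^+(\one_\cB))/N(I)$. Cover $I$ by $\cO(|I|/\hbar)$ intervals of length $\hbar$. For small $\hbar$, Markov's inequality and Lemma~\ref{l:trace} give
$$\mathbb P_\hbar\{\mu_{\hbar,\omega}(a\otimes\theta)\geq\delta\}\leq\mathbb P_\hbar\{\|a\|_\infty X\geq\eps/2\}\leq C\sup_kL(\cB_k).$$

If $\rho\in\cB_k$, then $|k-1|\leq\eta$ and $\int_{-kT}^{kT}a(g^t\rho)\,dt\geq2kT(\delta-\eps)$. Put $\Lambda=-s(\delta-\eps)+P(sa+\varphi^u)$. The exponential Chebyshev inequality, the invariance of $L$ and \eqref{e:kifer} give $L(\cB_k)\leq e^{2kT(\Lambda+o(1))}$, uniformly in $k$. Hence the upper limit in Theorem~\ref{t:dev} is at most $2c(1-\eta)\Lambda$; this is trivial if $\Lambda\geq0$.

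Let $\eps,\eta\to0$ and $c\to1/(2\chi_{\max})$, and take the infimum over $s\geq0$. Negative values of $s$ do not lower this infimum. Indeed, testing the pressure on $L$ gives $P(sa+\varphi^u)\geq0$, so $-s\delta+P(sa+\varphi^u)$ is positive for $s<0$, whereas it vanishes at $s=0$.\qed

\appendix
\section{Positive quantization on a manifold}

This is the usual anti-Wick construction, with a compactly supported profile. Choose finitely many volume-preserving charts $V_l$, and real functions $\chi_l\in C_c^\infty(V_l)$ with $\sum\chi_l^2=1$. Fix $\beta\in C_c^\infty(\R^d)$ with $\|\beta\|_{L^2}=1$. For $\rho=(x,\xi)\in T^*V_l$ and a bounded Borel function $q$, define
$$e_{l,\rho}(y)=\hbar^{-d/4}\chi_l(y)\,\beta\Big(\frac{y-x}{\sqrt\hbar}\Big)e^{\imath\xi\cdot y/\hbar},\qquad\Op_\hbar^+(q)=\sum_l\int_{T^*V_l}q(\rho)\langle\,\cdot\,,e_{l,\rho}\rangle e_{l,\rho}\,\frac{d\rho}{(2\pi\hbar)^d}.$$
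Clearly $\Op_\hbar^+(q)\geq0$ when $q\geq0$. By Plancherel's theorem, $\Op_\hbar^+(1)=\mathrm{Id}$ for small $\hbar$.

For $\varrho<\frac12$, let $S_\varrho$ be the class of symbols supported in a fixed compact set with $\partial^\alpha q=\cO(\hbar^{-\varrho|\alpha|})$. Up to the cutoffs $\chi_l$, the $l$-th term above is the Weyl quantization of the convolution of $q$ with the Wigner function of $\beta$, rescaled to width $\sqrt\hbar$. That function is Schwartz and has integral $1$. The Calder\'on--Vaillancourt theorem \cite{Zw} therefore gives $\|\Op_\hbar^+(q)-\Op_\hbar(q)\|=\cO(\hbar^{1/2-\varrho})$ for $q\in S_\varrho$.

Finally, we quote the long-time Egorov theorem (\cite{BR}, \cite[\S5.2]{AN}, \cite[\S3.3]{DG}). Let $a$ be smooth and supported in $\{1-\eta\leq\|\xi\|\leq1+\eta\}$, and let $c(1+\eta)\chi_{\max}<\frac12$. Then the functions $a\circ g^t$, $|t|\leq c|\log\hbar|$, are bounded in $S_\varrho$ for some $\varrho<\frac12$, and
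\begin{equation}\label{e:egorov}
\sup_{|t|\leq c|\log\hbar|}\big\|U^{-t\hbar}\Op_\hbar(a)U^{t\hbar}-\Op_\hbar(a\circ g^t)\big\|\longrightarrow0.
\end{equation}
By the previous paragraph, the last $\Op_\hbar$ may be replaced by $\Op_\hbar^+$.

\end{document}
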